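\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A one-sided proof of the local utility characterization of multivariate risk aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charpentier, Galichon and Henry \cite{CGH} proved that a smooth preference functional is averse to multivariate mean preserving increases in risk exactly when all its local utilities are concave. We give a short proof, whose main step is to minimize a function on $[0,1]$ and evaluate one one-sided derivative. It needs no approximation by fusions, no martingale coupling and no differentiability lemma for mixture paths. It also dispenses with their hypothesis of weak continuity. This matters, since we show that a weakly continuous risk averse functional on the distributions with finite mean is constant.
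\end{abstract}

\maketitle

\section*{Introduction}

An expected utility maximizer dislikes increases in risk, in the sense of Rothschild and Stiglitz \cite{RS}, precisely when her utility function is concave. Machina showed in \cite{Machina} that this criterion survives the loss of the independence axiom, provided the utility function is replaced by the derivatives of the preference functional, its \emph{local utilities}. For monetary lotteries, his Fr\'echet derivatives were relaxed to G\^ateaux derivatives in \cite{CKS}, \cite{CN} and \cite{CM}, and Cerreia-Vioglio, Maccheroni and Marinacci treat general integral stochastic orders in \cite{CMM}. Charpentier, Galichon and Henry establish the criterion for prospects in $\mathbb R^d$ in Theorem~1 of \cite{CGH}, the main result of that paper. The substantial step is from concave local utilities to risk aversion. They first treat the replacement of one branch of a compound lottery by its mean. They then reach arbitrary increases in risk through weak continuity and the theorem of Elton and Hill \cite{EH} on limits of fusions.

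The shortest earlier route known to us follows the segment that joins the two prospects, as in \cite{Machina} and \cite{CMM}. Its most general form is in Section~3.3 of Cerreia-Vioglio, Maccheroni, Marinacci, Montrucchio and Stanca \cite{CMMMS}. There, one computes the right derivative along the segment, computes the left derivative, shows that the two agree, and applies the mean value theorem. The resulting identity is general enough to yield the step above. We keep the segment and the first of these four operations, and replace the other three by the choice of a minimum point. The device of subtracting a chord and examining one side of an extremum is classical. It underlies the mean value inequalities for Dini derivatives (see for instance Diewert \cite{Diewert}), and we claim no novelty for it. The two easy implications are proved as in \cite{Machina} and \cite{CGH}. What we offer is a complete proof of the multivariate theorem, under fewer hypotheses than in \cite{CGH}, that quotes only Jensen's inequality and the existence of a minimum for a continuous function on $[0,1]$.

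Section~\ref{section: local utility} states the only assumption. Section~\ref{section: risk aversion} contains the theorem and its proof. Section~\ref{section: continuity} explains why weak continuity should be left out, and a brief conclusion follows.

\subsection*{Notation and basic definitions}

A \emph{prospect} is a probability distribution on $\mathbb R^d$ with finite mean, and $\mathcal P$ is the set of prospects. We write $\mu_F$ for the mean of $F$ and $\delta_x$ for the point mass at $x$. Convex combinations of prospects are mixtures of distributions. A concave function $f:\mathbb R^d\to\mathbb R$ is continuous and lies below an affine function. Hence $\int f\,dF$ is defined in $[-\infty,\infty)$ for every prospect $F$, and Jensen's inequality reads $\int f\,dF\leq f(\mu_F)$.

\section{Local utility}
\label{section: local utility}

Preferences are represented by a functional $\Phi:\mathcal P\to\mathbb R$, which is differentiable in the direction of mixtures.

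\begin{assumption}[Local utility]\label{ass: LU}
For every $F\in\mathcal P$ there is a function $U_\Phi(\cdot,F):\mathbb R^d\to\mathbb R$, integrable with respect to every prospect, such that for all $G\in\mathcal P$,
\begin{equation}\label{eq: LU}
\lim_{s\downarrow0}\frac{\Phi\big((1-s)F+sG\big)-\Phi(F)}{s}=\int U_\Phi(x,F)\,[dG(x)-dF(x)].
\end{equation}
\end{assumption}

This is part (2) of Assumption~1 in \cite{CGH}. The integrability is implicit there: existence of the right-hand side for $G=\delta_0$ makes $U_\Phi(\cdot,F)$ integrable under $F$, and then under any $G$, since $G\leq F+|G-F|$. Part (1) of their assumption, continuity of $\Phi$ for weak convergence, is not imposed here.

\section{Local utility and increases in risk}
\label{section: risk aversion}

We use the notion of increasing risk of \cite{CGH}, in its form (a).

\begin{definition}[Mean preserving increase in risk]\label{def: MPIR}
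A prospect $G$ is a mean preserving increase in risk (MPIR) of a prospect $F$ if $\int f\,dG\leq\int f\,dF$ for every concave $f:\mathbb R^d\to\mathbb R$.
\end{definition}

The following is Theorem~1 of \cite{CGH}, with the continuity hypothesis removed.

\begin{theorem}[Risk aversion and concave local utility]\label{thm: main}
Under Assumption~\ref{ass: LU}, the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi$ is risk averse: $\Phi(G)\leq\Phi(F)$ whenever $G$ is an MPIR of $F$.
\item[(ii)] $U_\Phi(\cdot,F)$ is concave for every $F\in\mathcal P$.
\item[(iii)] For all $F,F^\ast\in\mathcal P$ and $\alpha\in[0,1]$,
\[
\Phi\big(\alpha F+(1-\alpha)F^\ast\big)\leq\Phi\big(\alpha F+(1-\alpha)\delta_{\mu_{F^\ast}}\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
(i) $\Longrightarrow$ (iii): By Jensen's inequality, $\alpha F+(1-\alpha)F^\ast$ is an MPIR of $\alpha F+(1-\alpha)\delta_{\mu_{F^\ast}}$.

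\medskip
(iii) $\Longrightarrow$ (ii): In (iii), take $F^\ast=\lambda\delta_x+(1-\lambda)\delta_y$ and $\alpha=1-s$. Subtract $\Phi(F)$ from both sides, divide by $s$ and let $s\downarrow0$. By (\ref{eq: LU}),
\[
\lambda U_\Phi(x,F)+(1-\lambda)U_\Phi(y,F)\leq U_\Phi\big(\lambda x+(1-\lambda)y,F\big).
\]

(ii) $\Longrightarrow$ (i): Let $G$ be an MPIR of $F$. Put $c=\Phi(G)-\Phi(F)$ and $F_t=(1-t)F+tG$. The function $t\mapsto\Phi(F_t)-ct$ is continuous on $[0,1]$, since by (\ref{eq: LU}) $\Phi$ varies continuously as $F_t$ starts to move toward $F$ or toward $G$. It has equal values at $0$ and $1$, so it attains its minimum at some $t<1$. As $(1-s)F_t+sG=F_{t+s(1-t)}$, minimality gives
\begin{equation}\label{eq: min}
c(1-t)\leq\frac{\Phi\big((1-s)F_t+sG\big)-\Phi(F_t)}{s},\qquad 0<s\leq1.
\end{equation}
Let $s\downarrow0$. By (\ref{eq: LU}) and the identity $G-F_t=(1-t)(G-F)$,
\[
c\leq\int U_\Phi(x,F_t)\,[dG(x)-dF(x)].
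\]
The integral is at most $0$, because $U_\Phi(\cdot,F_t)$ is concave and $G$ is an MPIR of $F$. Hence $\Phi(G)\leq\Phi(F)$.
\end{proof}

\begin{remark}[Martingale definition]
Form (b) of the definition in \cite{CGH} asks for random vectors $X$ and $Y$, with laws $F$ and $G$, such that $\mathbb E[Y|X]=X$. The two forms are equivalent by Strassen's theorem \cite{Strassen}, but our proof does not need that theorem under either one. Form (b) implies form (a) by the conditional Jensen inequality, which is all that (ii) $\Longrightarrow$ (i) requires. For (i) $\Longrightarrow$ (iii), the coupling is explicit: with probability $\alpha$, draw $X=Y$ from $F$, and otherwise set $X=\mu_{F^\ast}$ and draw $Y$ from $F^\ast$.
\end{remark}

\begin{remark}[Comparison with the mean value theorem]
The argument never establishes that $t\mapsto\Phi(F_t)$ is differentiable, and it applies when this fails. Suppose only that $\Phi$ is continuous along segments, and that for all prospects $H$ and $G$ there is a concave $u$, integrable under every prospect, with
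\[
\liminf_{s\downarrow0}\frac{\Phi\big((1-s)H+sG\big)-\Phi(H)}{s}\leq\int u\,[dG-dH].
\]
Taking $H=F_t$ in (\ref{eq: min}) again gives $c\leq0$, so $\Phi$ is risk averse. The two-sided argument of \cite{CMMMS} is not available under this hypothesis.
\end{remark}

\begin{remark}[The remaining analysis]
Some passage from derivatives to increments is unavoidable. Let $d=1$ and $\Phi(F)=h\big(\int|x|\,dF\big)$, where $h$ is differentiable on $[0,\infty)$ with $h'\leq0$. The local utilities are nonpositive multiples of $|x|$, hence concave. Applied to the prospects $\frac12(\delta_{-a}+\delta_a)$, $a\geq0$, statement (i) says that $h$ is nonincreasing. So Theorem~\ref{thm: main} contains the monotonicity test of elementary calculus, and the proof of (ii) $\Longrightarrow$ (i) is no more than a direct proof of that test, written for mixtures.
\end{remark}

\section{Weak continuity and risk aversion}
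\label{section: continuity}

In \cite{CGH}, weak continuity serves to pass to the limit along sequences of fusions. On the whole of $\mathcal P$, that hypothesis is incompatible with any nontrivial risk averse preference. A related conflict between convexity and robustness is known for risk measures, see \cite{CDS} and \cite{KSZ}. The next statement involves no differentiability.

\begin{proposition}[Weakly continuous risk averse functionals]\label{prop: constant}
Let $\Phi:\mathcal P\to\mathbb R$ be continuous for weak convergence. If $\Phi$ satisfies (iii), and in particular if it satisfies (i), then $\Phi$ is constant.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop: constant}]
Fix $x,y\in\mathbb R^d$. The prospects
\[
F_n^\ast=\Big(1-\frac1n\Big)\delta_y+\frac1n\,\delta_{y+n(x-y)}
\]
have mean $x$ and converge weakly to $\delta_y$. By (iii) and continuity,
\[
\Phi\big(\alpha F+(1-\alpha)\delta_y\big)\leq\Phi\big(\alpha F+(1-\alpha)\delta_x\big)
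\]
for all $F$ and $\alpha$. Exchanging $x$ and $y$ gives equality, so moving an atom does not change $\Phi$. Moving the atoms to the origin one at a time shows that $\Phi=\Phi(\delta_0)$ on finitely supported prospects. These are weakly dense in $\mathcal P$.
\end{proof}

Read literally, therefore, the hypotheses of \cite{CGH} allow (i), (ii) and (iii) to hold only for constant functionals. The proposition does not extend to continuity for the 1-Wasserstein distance, which \cite{CGH} use in a later section. Theorem~\ref{thm: main} covers that reading as well, since it refers to no topology on $\mathcal P$. For a nonconstant example, take $a\in\mathbb R^d$ and the mean--Gini functional
\[
\Phi(F)=a\cdot\mu_F-\iint\|x-y\|\,dF(x)\,dF(y).
\]
It is quadratic along mixtures, and satisfies Assumption~\ref{ass: LU} with the concave local utility
\[
U_\Phi(x,F)=a\cdot x-2\int\|x-y\|\,dF(y).
\]
It is thus risk averse by Theorem~\ref{thm: main}, and fails to be weakly continuous by Proposition~\ref{prop: constant}.

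\section*{Conclusion}

The equivalence between multivariate risk aversion and concavity of local utilities follows from the definition of local utility, Jensen's inequality and one minimization on the unit interval. Neither the fine structure of increases in risk nor the dimension of the outcomes plays a role. The proof also removes the weak continuity hypothesis, which would otherwise leave only constant functionals risk averse.

\end{document}
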